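# Hilbert-space correlations enforced by submaximal entanglement in eigenstates of disordered spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-chain purity of a state is a sum of four-point Hilbert-space correlations $C(r_A,r_B)$, resolved by the Hamming distances in the two halves. Numerics and solvable limits place these correlations on the axes $r_A=0$ and $r_B=0$ for ergodic states, and at extensive distances for many-body localised (MBL) states. We prove a criterion for this change that holds for every eigenstate of the mixed-field Ising chain, at any energy and in any disorder realisation. If the second Rényi entropy lies $\Delta$ below its maximum, the fraction of the purity on the axes is between $e^{-\Delta}$ and $O(\Delta^{-1/2})$, and the purity is carried by distances at least of order $\Delta$. The exponent $1/2$ is optimal. The correlations therefore leave the axes exactly when $\Delta$ diverges, long before an area law sets in. Given local integrals of motion, we further prove that $C$ has a single sharp peak and that all fractal dimensions are positive. The dimension $D_1$ is positive without that assumption.

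---

Eigenstates of a many-body localised (MBL) chain [1] have area-law entanglement [2], yet they occupy exponentially many spin configurations, with multifractal statistics [3]. The second property does not explain the first, since sparse random states are fractal and have volume-law entanglement [4] (see also [5]).

Roy [6] traced the difference to a four-point correlation $C(r_A,r_B)$ of the Hilbert-space amplitudes. For ergodic and sparse random states it is confined to the axes of the $(r_A,r_B)$ plane, whereas for MBL states it peaks at extensive distances. The evidence came from exact diagonalisation, Gaussian vectors, free spins and a two-layer random circuit. The analysis was later extended to ordered MBL phases [7] and is reviewed in [8]. Two-point correlations have been studied by numerics and scaling arguments [9,10]. Rigorous work on MBL [11,12] has meanwhile established real-space properties such as clustering and the area law. This leaves two questions. Must a weakly entangled eigenstate have off-axis correlations, and how weak does its entanglement have to be?

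In this work we answer both, with no assumption of localisation or thermalisation (Theorem 1). We then derive the MBL peak and the fractality from local integrals of motion (Theorem 2), and show that no eigenstate is localised on Hilbert space (Theorem 3). Complete proofs are in the Supplementary Material.

Consider $L=2n$ spins-1/2 with Pauli matrices $X_\ell,Y_\ell,Z_\ell$, divided into a left half $A$ and a right half $B$. Let $\psi_{i_Ai_B}$ be the amplitudes of a normalised state in the $Z$ basis, and let $r_{ij}$ denote Hamming distance. The correlation of Ref. [6] is

$$
C(r_A,r_B)=\sum_{\substack{r_{i_Aj_A}=r_A\\ r_{i_Bj_B}=r_B}}\psi_{i_Ai_B}\psi^*_{i_Aj_B}\psi^*_{j_Ai_B}\psi_{j_Aj_B}.\tag{1}
$$

It sums to the purity $\mathcal P=\mathrm{Tr}\rho_A^2=e^{-S_2}$. We measure entanglement by its deficit from the maximum,

$$
\Delta=n\ln2-S_2\ge0 .\tag{2}
$$

Although $C$ can be negative, its marginal

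$$
\pi_A(r)=\frac1{\mathcal P}\sum_{r_B}C(r,r_B)=\frac1{\mathcal P}\sum_{r_{ij}=r}|(\rho_A)_{ij}|^2\tag{3}
$$

is a probability distribution, as is $\pi_B$. The share of the purity within a distance $\lambda$ of the axes is measured by

$$
\omega(\lambda)=\frac1{\mathcal P}\sum_{r_A,r_B}\Big[1-(1-e^{-r_A/\lambda})(1-e^{-r_B/\lambda})\Big]C(r_A,r_B).\tag{4}
$$

The limit $\omega(0)$ is the share exactly on the axes.

We study the Hamiltonian

$$
H=\sum_{\ell=1}^{L-1}J_\ell Z_\ell Z_{\ell+1}+\sum_{\ell=1}^L(h_\ell Z_\ell+\Gamma_\ell X_\ell),\tag{5}
$$

with arbitrary couplings obeying $|J_\ell|\le J$, $|h_\ell|\le W$ and $0<g\le|\Gamma_\ell|\le1$. Every realisation of the model in Ref. [6] is included, with $g=1$.

**Theorem 1.** *Let $K=1+16(2+W+8J)/g^2$. For every eigenstate of $H$ and all $r,\lambda\ge0$,*

$$
\sum_{r'\le r}\pi_{A}(r')\le K\sqrt{\frac{r+1}{\Delta}},\tag{6}
$$

*and likewise for $\pi_B$. Moreover,*

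$$
e^{-\Delta}\le\omega(\lambda)\le2K\sqrt{\frac{\lambda+1}{\Delta}} .\tag{7}
$$

*The same bounds hold for any ensemble of realisations and eigenstates, with $C$ and $\mathcal P$ replaced by their averages and $S_2$ by the annealed entropy.*

For any sequence of eigenstates, Eq. (7) gives the criterion

$$
\omega(0)\to0\quad\Longleftrightarrow\quad\Delta\to\infty .\tag{8}
$$

When this happens, distances $o(\Delta)$ carry a vanishing share of the purity. An area law thus forces extensive Hamming distances in both halves. So does any volume law $S_2\simeq sL$ with $s<(\ln 2)/2$.

The constant $K$ is not optimised, and the upper bounds are intended for large systems. Their scaling cannot be improved within the class (5). We exhibit eigenstates that attain the upper bound in Eq. (7), up to a constant, for all $0\le\lambda\le n$.

The mechanism is visible when $\rho_A$ is expanded in Pauli strings, where $r_A$ counts the letters $X$ and $Y$. Hypercontractivity [13] shows that typical strings have at least of order $\Delta$ non-identity letters. A small $r_A$ would therefore require many letters $Z$. The transverse field rotates each of them towards $Y$, while $\rho_A$ is stationary up to the single bond at the cut. We make this conflict quantitative with a positive-commutator estimate, a method borrowed from scattering theory [14].

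We first consider the ergodic phase. Gaussian random vectors have $\Delta\to\ln2$ and $\omega(0)=1$ [6], consistent with Eq. (8). A non-zero energy density, however, is known to lower the entanglement [15]. For an eigenstate of energy $E$ with $|E|\ge J$, the Gibbs variational principle gives

$$
\Delta\ge\frac{(|E|-J)^2}{4L(1+W+J)^2}.\tag{9}
$$

Hence *every eigenstate at non-zero energy density has its purity at extensive distances, even if it is thermal*. The on-axis form found in mid-spectrum in Ref. [6] can hold only for $|E|=O(\sqrt L)$. In particular, the presence of off-axis weight cannot locate a mobility edge at non-zero energy density.

We next turn to the MBL phase. Write $m_\ell=\langle\psi|Z_\ell|\psi\rangle$ and

$$
\bar r_A=\frac12\sum_{\ell\in A}(1-m_\ell^2)\ \ge\ \frac12\sum_{\ell\in A}\frac{\Gamma_\ell^2}{\Gamma_\ell^2+(|h_\ell|+2J)^2},\tag{10}
$$

and similarly for $B$. The inequality holds in every eigenstate.

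For random couplings we define MBL by the $L_3$-LIOM condition of Borgnia *et al.* [12], which allows for rare regions and resonances. It requires an eigenbasis $U^\dagger|s\rangle$ whose dressed Pauli operators $\tau_j^a=U^\dagger\sigma_j^aU$ have the following property. For every $d\geq 0$, each $\tau_j^a$ is within $C_je^{-d/\xi}$ in norm of an operator supported within distance $d$ of $j$, where

$$
\mathrm{Prob}(C_j>x)\le K_3/\ln^3(1+x)\tag{11}
$$

and $\xi,K_3$ are independent of $j$ and $L$. Reference [12] proves this condition at weak transverse field under Imbrie's assumption of limited level attraction [11], and unconditionally for a distribution with weak links. Here it is a hypothesis, imposed together with the bounds below Eq. (5). Angular brackets around distances denote moments of $C/\mathcal P$.

**Theorem 2.** *Assume this condition and let $\epsilon>0$. There is a constant $c$ such that, for each $L\ge c$, the following hold with probability at least $1-\epsilon$ for all $2^L$ states of the eigenbasis.*

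*(a) The correlation has a single peak of width $O(\sqrt L)$:*

$$
\frac1{\mathcal P}\sum_{r_A,r_B}\big[(r_A-\bar r_A)^2+(r_B-\bar r_B)^2\big]\,|C(r_A,r_B)|\le cL .\tag{12}
$$

*The ratio $Q=\langle r_Ar_B\rangle/(\langle r_A\rangle\langle r_B\rangle)$ obeys $|Q-1|\le c/L$.*

*(b) The weight near the axes and the largest intensity are exponentially small:*

$$
\frac1{\mathcal P}\sum_{\min(r_A,r_B)\le L/c}|C(r_A,r_B)|\le e^{-L/c},\qquad \max|\psi_{i_Ai_B}|^2\le e^{-L/c}.\tag{13}
$$

For $\Gamma_\ell=1$ and fields uniform on $[-W,W]$, the disorder average of Eq. (10) is at least $pL/2$, with

$$
p=\frac{\tan^{-1}(W+2J)-\tan^{-1}(2J)}{2W}.\tag{14}
$$

At $J=0$ this is the exact peak position found in Ref. [6].

That work obtained $Q\to1$ and $R=\langle r_Ar_B\rangle/\langle r_A+r_B\rangle^2\to1/4$ as $W\to\infty$. Theorem 2 gives $Q\to1$, state by state, throughout the localised phase. The annealed ratio $R$ also tends to $1/4$ at fixed disorder, provided the ensemble is reflection symmetric and $\bar r_A/L$ is self-averaging. Self-averaging is an additional assumption that we do not derive.

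Finally, we return to sparse random states. Take any ensemble that is invariant under independent sign changes of the amplitudes, whatever its multifractal spectrum. Off the axes, the four amplitudes in Eq. (1) are distinct, so the averaged $C$ vanishes there and $\omega(0)=1$. By Theorem 1, such an ensemble can consist of eigenstates only if $\Delta\le4K^2$. Sparse random states of fractal dimension $D<1/2$ have $\Delta\simeq(1/2-D)L\ln2$ [4,6], and are excluded at large $L$.

The Hamiltonian also forces eigenstates to spread over exponentially many configurations. Let $D_q$ be the order-$q$ Rényi entropy of the intensities $|\psi_{i_Ai_B}|^2$, divided by $L\ln2$. In the MBL phase, Eq. (13) bounds $D_q$ away from zero for every $q\ge0$. For $q\le1$, no hypothesis is needed.

**Theorem 3.** *Every eigenstate of $H$ satisfies*

$$
-\sum_{i_A,i_B}|\psi_{i_Ai_B}|^2\ln|\psi_{i_Ai_B}|^2\ \ge\ \frac{g^2L}{128\,(1+W+2J)^2}.\tag{15}
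$$

In the other direction, subadditivity keeps $D_1$ below one whenever $L^{-1}\sum_\ell m_\ell^2$ stays bounded away from zero.

In summary, the purity of an eigenstate leaves the axes if and only if its entanglement deficit diverges, and it then lies at distances at least of the order of that deficit. Local integrals of motion further ensure a sharp peak and an exponentially small inverse participation ratio. Together with the known area law, this gives a derivation of the coexistence described in Ref. [6].

Two questions remain open. The states that saturate Eq. (7) belong to a degenerate Hamiltonian, so generic couplings may give a faster decay in $\Delta$. Our proof also uses that only one bond crosses the cut, and higher dimensions will need a different treatment of the boundary.

---

# Supplementary Material

## A positive-commutator estimate

We work in the real space of Hermitian operators on $A$, with inner product $(O,O')=\mathrm{Tr}\,OO'$ and norm $\|\cdot\|$. The Pauli strings are an orthogonal basis. Let $\hat r$ count the letters $X,Y$ of a string, and let $\hat w$ count its non-identity letters. A string with $\hat r=r$ connects only configurations at distance $r$. Hence $\pi_A$ is the distribution of $\hat r$ in the unit vector $\rho_A/\|\rho_A\|$.

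Write $|Z)(Y|_\ell$ for the map that replaces $Y$ by $Z$ at site $\ell$ and annihilates the other letters, and similarly for other pairs. Define

$$
T_-=\sum_{\ell\in A}\Gamma_\ell|Z)(Y|_\ell,\qquad T_+=T_-^{\mathsf T},
$$

$$
\alpha=|X)(Y|-|Y)(X|,\qquad \beta=|I)(Z|+|Z)(I| .
$$

Let $H_A$ contain the terms of $H$ supported in $A$. The antisymmetric map $\mathcal D=i[H_A,\cdot\,]$ is

$$
\mathcal D=2(T_+-T_-)+\mathcal D_0,\qquad
\mathcal D_0=2\sum_{\ell\le n} h_\ell\alpha_\ell+2\sum_{\ell<n}J_\ell(\alpha_\ell\beta_{\ell+1}+\beta_\ell\alpha_{\ell+1}).\tag{S1}
$$

The maps $T_\pm$ conserve $\hat w$ and change $\hat r$ by $\pm1$. The map $\mathcal D_0$ conserves $\hat r$.

**Lemma.** *Let $k\ge1$ be an integer and let $\Pi$ project onto $\hat r<k$. For every $O$,*

$$
(O,\Pi\hat wO)\le\frac{4\sqrt k}{g^2}\,\|\hat w^{1/2}O\|\,\Big[\|\mathcal DO\|+(2+W+4J)\|O\|\Big].\tag{S2}
$$

*Proof.* Put $b_r=(r+k+2)^{-1/2}$ for $r\ge-2$, and introduce the symmetric multiplier

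$$
\mathcal M=b_{\hat r}T_-+T_+b_{\hat r}.
$$

We bound $(\mathcal MO,\mathcal DO)$ from above and from below.

*Upper bound.* Let $\hat z=\sum_\ell\Gamma_\ell^2|Z)(Z|_\ell$ and $\hat y=\sum_\ell\Gamma_\ell^2|Y)(Y|_\ell$. Then

$$
[T_-,T_+]=\hat z-\hat y,\qquad g^2(\hat w-\hat r)\le\hat z\le\hat w-\hat r,\qquad \hat y\le\hat r .\tag{S3}
$$

The coefficient of a string $P$ in $T_-O$ is $\sum_{\ell:P_\ell=Z}\Gamma_\ell O_{P^\ell}$, where $P^\ell$ has $Y$ in place of $Z$ at site $\ell$. By Cauchy–Schwarz, its square is at most $z(P)\sum_\ell O_{P^\ell}^2$. Since $z(P)=z(P^\ell)+\Gamma_\ell^2$, summing over $P$ gives

$$
\|T_-O\|^2\le(O,(\hat r\hat z+\hat y)O)\le(O,\hat r\hat wO).\tag{S4}
$$

As $r\,b_{r-1}^2\le1$, the map $b_{\hat r}T_-=T_-b_{\hat r-1}$ has norm at most $\sqrt w$ on the sector $\hat w=w$. So does its transpose. Therefore

$$
(\mathcal MO,\mathcal DO)\le2\|\hat w^{1/2}O\|\,\|\mathcal DO\| .\tag{S5}
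$$

*Transverse fields.* Let $O_r$ be the component of $O$ with $\hat r=r$. Set $u_r=T_+O_{r-1}$, $d_r=T_-O_{r+1}$ and $a_r=(b_r+b_{r+1})/2$. Using $b_{r-1}\ge b_r$ and $2(u_r,d_r)\le\|u_r\|^2+\|d_r\|^2$, we find

$$
\begin{aligned}
(\mathcal MO,(T_+-T_-)O)&=\sum_r(b_{r-1}u_r+b_rd_r,\ u_r-d_r)\\
&\ge\sum_ra_{r-1}\big(\|u_r\|^2-\|d_r\|^2\big)\\
&=\sum_r\big(a_r\|T_+O_r\|^2-a_{r-2}\|T_-O_r\|^2\big).
\end{aligned}\tag{S6}
$$

The inequality $\sqrt{1+2x}\le1+x$ gives $0\le a_{r-2}-a_r\le a_r/(r+k)$. By Eqs. (S3) and (S4), the $r$th term of the last sum is at least

$$
a_r\Big(O_r,\Big[\hat z-\hat y-\frac{r\hat z+\hat y}{r+k}\Big]O_r\Big)\ \ge\ a_r\Big(O_r,\Big[\frac{g^2k}{r+k}\hat w-2r\Big]O_r\Big).
$$

Here we used $r(k+1)/(r+k)\le r$ for integers $r\ge0$. The coefficient of $\hat w$ is positive for every $r$, which is the purpose of the choice of $b_r$.

For $r<k$ we have $k/(r+k)\ge1/2$ and $a_r\ge b_k\ge1/(2\sqrt k)$. Also $ra_r\le\sqrt r$ and $\hat r\le\hat w$. Thus

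$$
(\mathcal MO,2(T_+-T_-)O)\ge\frac{g^2}{2\sqrt k}(O,\Pi\hat wO)-4\|\hat w^{1/2}O\|\,\|O\| .\tag{S7}
$$

*Diagonal terms.* Since $\mathcal D_0$ is antisymmetric and commutes with $\hat r$,

$$
(\mathcal MO,\mathcal D_0O)=(O,[T_-,\mathcal D_0]O'),\qquad O'=b_{\hat r-1}O,
$$

and $\|\hat r^{1/2}O'\|\le\|O\|$. Let $j\sim\ell$ denote neighbours in $A$, joined by the coupling $J_{j\ell}$. Equation (S1) gives

$$
[T_-,\mathcal D_0]=-2\sum_\ell\Gamma_\ell\Big[|Z)(X|_\ell\Big(h_\ell+\sum_{j\sim\ell}J_{j\ell}\beta_j\Big)+|I)(Y|_\ell\sum_{j\sim\ell}J_{j\ell}\alpha_j\Big].
$$

A term of the first kind requires $Z$ at $\ell$ in $O$ and $X$ at $\ell$ in $O'$. Cauchy–Schwarz over $\ell$ bounds the total of these terms by $2(W+2J)\|\hat w^{1/2}O\|\|\hat r^{1/2}O'\|$.

A term of the second kind requires $X$ or $Y$ at $j$ in $O$ and $Y$ at $\ell$ in $O'$. Each site has at most two neighbours, so their total is at most $4J\|\hat w^{1/2}O\|\|\hat r^{1/2}O'\|$. Hence

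$$
|(\mathcal MO,\mathcal D_0O)|\le(2W+8J)\|\hat w^{1/2}O\|\,\|O\| .\tag{S8}
$$

Combining Eqs. (S5), (S7) and (S8) gives Eq. (S2). ∎

## Proof of Theorem 1

Write $\rho=\rho_A$, so that $\|\rho\|^2=\mathcal P$. For the upper bounds we may assume $\Delta>0$.

*Approximate stationarity.* Tracing $[H,|\psi\rangle\langle\psi|]=0$ over $B$ gives

$$
[H_A,\rho]=-J_n[Z_n,\rho_+-\rho_-],\qquad \rho_\pm=\mathrm{Tr}_B\big[\tfrac12(1\pm Z_{n+1})|\psi\rangle\langle\psi|\big].
$$

The operators $\rho_\pm$ are positive and sum to $\rho$. Thus $(\rho_+,\rho_-)\ge0$ and $\|\rho_+-\rho_-\|\le\|\rho\|$. It follows that

$$
\|\mathcal D\rho\|\le2J\|\rho\| .\tag{S9}
$$

This bound is relative to $\|\rho\|$, so it remains useful when the purity is exponentially small.

*Long strings.* Fix $w_0>0$ and let $f=(\hat w+w_0)^{-1/2}$. The part of $\mathcal D$ that changes $\hat w$ is $\mathcal E-\mathcal E^{\mathsf T}$, where

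$$
\mathcal E=2\sum_\ell\sum_{j\sim\ell}J_{j\ell}|Z)(I|_\ell\,\alpha_j .
$$

The block of $\mathcal E$ from weight $w$ to weight $w+1$ has absolute row and column sums at most $4Jw$, and hence norm at most $4Jw$. Across this block, $f$ changes by at most $\frac12(w+w_0)^{-3/2}$. Since $w(w+w_0)^{-3/2}\le1/(2\sqrt{w_0})$, the map $[\mathcal D,f]$ has norm at most $2J/\sqrt{w_0}$.

Together with Eq. (S9), this shows that $O=f\rho$ satisfies

$$
\|\hat w^{1/2}O\|\le\|\rho\|,\qquad\|O\|\le\frac{\|\rho\|}{\sqrt{w_0}},\qquad\|\mathcal DO\|\le\frac{4J\|\rho\|}{\sqrt{w_0}} .
$$

Apply the Lemma, noting that $\hat wf^2\ge1/2$ wherever $\hat w\ge w_0$. The result is

$$
(\rho,\mathbf 1_{\hat r<k}\mathbf 1_{\hat w\ge w_0}\,\rho)\le\frac{8(2+W+8J)}{g^2}\sqrt{\frac k{w_0}}\;\mathcal P .\tag{S10}
$$

*Short strings.* Let $N_p(O)=(2^{-n}\mathrm{Tr}|O|^p)^{1/p}$. Quantum hypercontractivity [13] states that $N_2\big((p-1)^{\hat w/2}O\big)\le N_p(O)$ for Hermitian $O$ and $1\le p\le2$. Take $p=4/3$ and $O=2^n\rho$. Hölder's inequality $N_{4/3}^2\le N_1N_2$, with $N_1(O)=1$, gives

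$$
2^n(\rho,3^{-\hat w}\rho)\le(2^n\mathcal P)^{1/2}.\tag{S11}
$$

Since $2^n\mathcal P=e^\Delta$, the fraction of $\mathcal P$ on strings with $\hat w<\Delta/4$ is at most

$$
3^{\Delta/4}e^{-\Delta/2}\le e^{-\Delta/5}\le\Delta^{-1/2}.
$$

Adding Eq. (S10), with $w_0=\Delta/4$ and $k=\lfloor r\rfloor+1$, proves Eq. (6). The argument for $B$ is identical.

*The joint weight.* For $x,y\in[0,1]$ let $G(x,y)=\mathcal P^{-1}\sum x^{r_A}y^{r_B}C(r_A,r_B)$. Choose a random subset of $B$ by including each site independently with probability $(1-y)/2$. Let $\chi(i_B)=\pm1$ be the product of the spins in this subset. Then $y^{r_{i_Bj_B}}=\mathbb E[\chi(i_B)\chi(j_B)]$, and so

$$
G(x,y)=\frac1{\mathcal P}\sum_{i_A,j_A}x^{r_{i_Aj_A}}\ \mathbb E\,\Big|\sum_{i_B}\chi(i_B)\psi_{i_Ai_B}\psi^*_{j_Ai_B}\Big|^2 .
$$

In particular $0\le G(x,y)\le G(1,y)$. With $x=e^{-1/\lambda}$ we have $\omega(\lambda)=G(x,1)+G(1,x)-G(x,x)$, and therefore

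$$
G(x,1)\le\omega(\lambda)\le G(x,1)+G(1,x).\tag{S12}
$$

For the lower bound in Eq. (7),

$$
G(x,1)\ge\pi_A(0)=\mathcal P^{-1}\sum_i\rho_{ii}^2\ge2^{-n}/\mathcal P=e^{-\Delta}.
$$

For the upper bound, Eq. (6) and Jensen's inequality give

$$
G(x,1)=\int_0^\infty dt\,e^{-t}\sum_{r\le\lambda t}\pi_A(r)\le K\sqrt{\frac{\lambda+1}\Delta},
$$

and the same holds for $G(1,x)$.

*Ensembles.* Equation (S10) holds for every $w_0$ and can be averaged directly. Equation (S11) survives averaging because the square root is concave. The remaining steps are unchanged. ∎

## Optimality and dependence on energy

*A family saturating Eq. (7).* Take $H=\sum_\ell X_\ell$. Let $|D_m\rangle$ be the symmetric state of $n$ spins with $m$ of them along $-X$. Then

$$
|\psi\rangle=\sum_m\Big[2^{-n}\binom nm\Big]^{1/2}|D_m\rangle|D_{n-m}\rangle
$$

is an eigenstate with $E=0$. Its purity $4^{-n}\binom{2n}n$ lies between $1/(2\sqrt n)$ and $1/\sqrt n$, so $\Delta=n\ln2-O(\ln n)$.

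The reduced state is the time average of the all-up state,

$$
\rho_A=\int_0^{2\pi}\frac{d\theta}{2\pi}\Big(\frac{I+Z\cos\theta+Y\sin\theta}2\Big)^{\otimes n}.
$$

Consequently

$$
\mathcal P\,G(x,1)=\iint\frac{d\theta\,d\theta'}{4\pi^2}\Big[\cos^2\frac{\theta-\theta'}2-\frac{1-x}2\sin\theta\sin\theta'\Big]^n .
$$

The bracket equals $(1+\cos\theta\cos\theta'+x\sin\theta\sin\theta')/2$ and is non-negative.

Let $0\le\lambda\le n$ and $\lambda'=\max(\lambda,1)$, so that $1-x\le1/\lambda'$. Restrict the integral to $0\le\theta\le\sqrt{\lambda'/n}$ and $0\le\theta-\theta'\le n^{-1/2}$. There the bracket is at least $1-3/(4n)$, and its $n$th power is at least $1/4$. Equation (S12) now gives

$$
\omega(\lambda)\ge\frac1{16\pi^2}\sqrt{\frac{\lambda'}n},
$$

which matches the upper bound in Eq. (7) up to a constant.

*Derivation of Eq. (9).* Let $V$ be any one of the three sums in $H_A$ (bonds, longitudinal fields or transverse fields). Let $v\in\{J,W,1\}$ bound its coefficients. Its Pauli strings commute and are independent under the trace, so $2^{-n}\mathrm{Tr}\,e^{tV}\le e^{nt^2v^2/2}$.

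The von Neumann entropy of $\rho_A$ is at least $S_2$. The Gibbs variational principle therefore gives $t\,\mathrm{Tr}\rho_AV\le\Delta+nt^2v^2/2$ for all real $t$. Optimising yields $|\mathrm{Tr}\rho_AV|\le v\sqrt{L\Delta}$. Summing over both halves and adding the central bond, we get $|E|\le2(1+W+J)\sqrt{L\Delta}+J$, which is Eq. (9).

## Proof of Theorem 2

*Derivation of Eq. (10).* Let $\hat h_\ell=h_\ell+J_{\ell-1}Z_{\ell-1}+J_\ell Z_{\ell+1}$, with $J_0=J_L=0$. The identity $\langle\psi|[H,Y_\ell]|\psi\rangle=0$ reads

$$
\Gamma_\ell m_\ell=\langle\psi|\hat h_\ell X_\ell|\psi\rangle .
$$

The operator $\hat h_\ell X_\ell$ exchanges the sectors $Z_\ell=\pm1$, whose weights are $(1\pm m_\ell)/2$. Thus $|\Gamma_\ell m_\ell|\le(|h_\ell|+2J)\sqrt{1-m_\ell^2}$, which rearranges to Eq. (10).

In particular, $|m_\ell|\le1-\delta$ for some $\delta>0$ that depends only on $g,W,J$.

*Part (a).* Let $F(r_A,r_B)$ be the joint distribution of the distances between two configurations drawn independently from $|\psi|^2$. This is the two-point function of Ref. [9], resolved by subsystem. Each term of Eq. (1) has modulus at most

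$$
\tfrac12|\psi_{i_Ai_B}\psi_{j_Aj_B}|^2+\tfrac12|\psi_{i_Aj_B}\psi_{j_Ai_B}|^2 ,
$$

so that

$$
|C(r_A,r_B)|\le F(r_A,r_B).\tag{S13}
$$

For the two configurations $z,z'$ we have $r_A=\frac12\sum_{\ell\in A}(1-z_\ell z'_\ell)$. As in Refs. [7,9], the mean of $r_A$ under $F$ is therefore $\bar r_A$, and its variance is

$$
\frac14\sum_{j,\ell\in A}\big(\langle Z_jZ_\ell\rangle_\psi^2-m_j^2m_\ell^2\big)\le\frac12\sum_{j,\ell\in A}\big|\langle Z_jZ_\ell\rangle_\psi-m_jm_\ell\big| .
$$

Let $\mathcal V$ be the sum of the variances of $r_A$ and $r_B$ under $F$.

We use two consequences of the $L_3$-LIOM condition, Theorems I.2 and I.4 of Ref. [12]:

- The probability that some state of the eigenbasis has a connected correlation above $c_1e^{-c_2d}$, for given Pauli operators at distance $d$, is $O((1+d)^{-2})$ uniformly in $L$.
- The largest von Neumann entanglement entropy in the eigenbasis, across a given cut, has a disorder average bounded uniformly in $L$.

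It follows that $\max_\psi\mathcal V$ has mean $O(L)$ and $\max_\psi S_2$ has mean $O(1)$. By Markov's inequality, with probability at least $1-\epsilon/2$ all the states satisfy

$$
\mathcal V\le c_3L,\qquad 1/\mathcal P\le c_3 .\tag{S14}
$$

By Eq. (S13), the left side of Eq. (12) is at most $\mathcal V/\mathcal P$, which proves Eq. (12).

Put $\delta_A=r_A-\bar r_A$ and $\delta_B=r_B-\bar r_B$. Equation (S13) gives $|\langle\delta_A\delta_B\rangle|\le\mathcal V/(2\mathcal P)$. Because $\pi_A$ and $\pi_B$ are probability distributions, it also gives $\langle\delta_A\rangle^2+\langle\delta_B\rangle^2\le\mathcal V/\mathcal P$. Hence

$$
|\langle r_Ar_B\rangle-\langle r_A\rangle\langle r_B\rangle|\le\mathcal V/\mathcal P,\qquad \langle r_{A,B}\rangle\ge\bar r_{A,B}-\sqrt{\mathcal V/\mathcal P}.\tag{S15}
$$

The distances $\bar r_{A,B}$ are extensive by Eq. (10), so $|Q-1|=O(1/L)$.

Equation (S15) also holds for averaged $C$, $F$ and $\mathcal P$. In that case $\mathcal V$ includes the ensemble variances of $\bar r_A$ and $\bar r_B$. If these are $o(L^2)$, the annealed $Q$ tends to one. Reflection symmetry then gives $R=Q/4\to1/4$.

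*Part (b).* From here on, $\|\cdot\|$ denotes the operator or vector norm. Put $\mu=1/(2\xi)$ and take $\Lambda\ge2$. Call a site $\ell$ *regular* if

$$
\|[Z_\ell,\tau_j^a]\|\le\Lambda e^{-\mu|j-\ell|}\quad\text{for all }j,a .\tag{S16}
$$

For $j\ne\ell$, this commutator is at most $2C_je^{-(|j-\ell|-1)/\xi}$. By Eq. (11), a given site is irregular with probability at most

$$
2K_3\sum_{d\ge1}\ln^{-3}\!\big(1+\tfrac12\Lambda e^{\mu(d-2)}\big),
$$

which tends to zero as $\Lambda\to\infty$. By Markov's inequality we can fix $\Lambda$ so that, with probability at least $1-\epsilon/2$, at least half the sites of each subsystem are regular.

Let $N\ge n/2$ be the number of regular sites in $A$. For arbitrary signs $\eta_\ell$ and $0\le t\le\mu/4$, define

$$
\mathcal Z=\sum_{\ell\in A\ \mathrm{regular}}\eta_\ell Z_\ell,\qquad \phi=\frac{e^{t\mathcal Z/2}\psi}{\|e^{t\mathcal Z/2}\psi\|},
$$

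where $\tau_j^z\psi=s_j\psi$ for all $j$. We show that this tilt changes each regular polarisation by $O(t)$.

The operator $\tilde\tau_j=e^{t\mathcal Z/2}\tau_j^ze^{-t\mathcal Z/2}$ obeys $\tilde\tau_j\phi=s_j\phi$. Order the regular sites $\ell_1,\ell_2,\dots$ of $A$ by increasing distance from $j$, and switch on their commuting conjugations one at a time. The $k$th increment has norm at most $\frac t2e^{tk}\|[Z_{\ell_k},\tau_j^z]\|$. A site at distance $d$ has $k\le2d+1$, so

$$
\|(\tau_j^z-s_j)\phi\|\le\|\tilde\tau_j-\tau_j^z\|\le t\Lambda\sum_{d\ge0}e^{t(2d+1)-\mu d}\le c_4t .\tag{S17}
$$

Let $\mathcal R_j$ be the channel that resets dressed spin $j$ to $s_j$. By Eq. (S17), $|\phi\rangle\langle\phi|$ is within $c_4t$ in trace norm of a state fixed by $\mathcal R_j$. Resetting all the dressed spins produces $\psi$, so

$$
|\phi\rangle\langle\phi|-|\psi\rangle\langle\psi|=\sum_j\kappa_j,\qquad \kappa_j=\mathcal R_1\cdots\mathcal R_{j-1}(1-\mathcal R_j)|\phi\rangle\langle\phi| .
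$$

Each $\kappa_j$ has trace norm at most $2c_4t$, and its partial trace over dressed spin $j$ vanishes.

The operator $\frac14(Z_\ell+\sum_a\tau_j^aZ_\ell\tau_j^a)$ acts trivially on that dressed spin, so its trace against $\kappa_j$ is zero. For regular $\ell$, it differs from $Z_\ell$ by at most $\Lambda e^{-\mu|j-\ell|}$. Summing over $j$ gives

$$
|\langle\phi|Z_\ell|\phi\rangle-m_\ell|\le c_5t .
$$

Now $\partial_t\ln\langle\psi|e^{t\mathcal Z}|\psi\rangle=\langle\phi|\mathcal Z|\phi\rangle$ and $|m_\ell|\le1-\delta$. Integrating in $t$,

$$
\langle\psi|e^{t\mathcal Z}|\psi\rangle\le\exp\big[N\big(t(1-\delta)+c_5t^2/2\big)\big].\tag{S18}
$$

Choose the signs $\eta_\ell$ to match any given configuration of $A$. All configurations within distance $\delta n/8$ of it have $\mathcal Z\ge N(1-\delta/2)$. By Eq. (S18), their total probability is at most $\exp[-Nt(\delta-c_5t)/2]$. For a small fixed $t$ this is at most $e^{-c_6L}$, uniformly in the eigenstate and the given configuration.

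This bounds $\max|\psi_{i_Ai_B}|^2$. Averaging over the given configuration, it also bounds the weight of $F$ on $r_A\le\delta n/8$. The same argument applies to $B$. Equations (S13) and (S14) then give Eq. (13) for $c$ large enough. ∎

## Proof of Theorem 3

The Maassen–Uffink relation [16] states that, for any unitary $U$, the Shannon entropies of $\psi$ and $U\psi$ in a fixed basis sum to at least $-2\ln\max_{ij}|U_{ij}|$. For an eigenstate and $U=e^{-iHt}$, the two entropies coincide. The left side of Eq. (15) is therefore at least $-\ln\max_{ij}|U_{ij}|$.

Put $\Omega=W+2J$, $t=1/[4(1+\Omega)]$ and $x_\ell=|\Gamma_\ell|t\le1/4$. Choose the residue class of sites modulo three that has the smallest $\sum x_\ell^2$, and call its sites separators. The remaining sites form blocks of one or two spins.

Expand $U_{ij}$ in a Dyson series in the transverse fields of the separators. For a fixed history of separator flips, the blocks evolve independently and unitarily in time-dependent longitudinal fields. The absolute weights of the histories of separator $\ell$ sum to $\cosh x_\ell$ or $\sinh x_\ell$. Both are at most $e^{x_\ell^2/2}$.

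Within a block, consider the amplitude to flip spin $\ell$ alone, expanded in the transverse fields. Its first-order term has modulus $|\Gamma_\ell\int_0^te^{i\varphi(t')}dt'|$, with $|\dot\varphi|\le2\Omega$. Measuring the phase from its value at $t/2$ shows that this modulus is at least $x_\ell\sin(\Omega t)/(\Omega t)\ge0.989\,x_\ell$. The higher orders sum to at most

$$
\sinh x_\ell\cosh\tfrac14-x_\ell\le0.043\,x_\ell .
$$

The amplitude is thus at least $0.94\,x_\ell$. By unitarity, every diagonal element of the block propagator has modulus at most $\exp(-0.44\sum_{\ell\in\mathrm{block}}x_\ell^2)$. The off-diagonal elements are at most $\sinh\frac14\cosh\frac14<0.27$, so they obey the same bound.

The separators carry at most one third of $\sum_\ell x_\ell^2$. Multiplying the bounds for blocks and separators gives

$$
-\ln\max_{ij}|U_{ij}|\ge\Big(0.44\cdot\frac23-\frac16\Big)\sum_\ell x_\ell^2\ge\frac{g^2t^2L}8 ,
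$$

which is Eq. (15). ∎
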